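\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ex}{\operatorname{Ex}}
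\newcommand{\Sing}{\operatorname{Sing}_*^{\A^1}}
\newcommand{\HN}{H^1_{\rm Nis}}

\begin{document}

\title[$\A^1$-locality for arbitrary algebraic groups]{$\A^1$-locality of the singular construction on arbitrary algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the group schemes locally of finite type over an arbitrary field whose Morel-Voevodsky singular construction is $\A^1$-local. They are the groups satisfying an isotropy hypothesis, and also those whose Nisnevich torsors are $\A^1$-invariant on smooth affine schemes. This removes reductivity from a theorem of Balwe and Sawant. We show moreover that the equivalence holds for each smooth affine scheme separately, with isotropy measured over its function field.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and let $\sH(k)$ be the $\A^1$-homotopy category of Morel and Voevodsky \cite{MV}. Two morphisms from a smooth affine $k$-scheme $X$ to a group scheme $G$ can be homotopic in two senses. They may be \emph{naively} homotopic, that is, joined by a morphism $X\times\A^1\to G$, or they may merely become equal in $\sH(k)$. The first relation is recorded by the singular construction $\Sing G$ and the second by the $\A^1$-localization $L_{\A^1}G$. In this paper, we determine all pairs $(G,X)$ for which the two agree.

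Earlier work concerns reductive groups, for which the relevant condition is due to Raghunathan \cite{Rag}: all almost $k$-simple factors of the derived group should be isotropic. Under this condition, Asok, Hoyois and Wendt \cite{AHW2, AHW3} proved that $\HN(-,G)$ is $\A^1$-invariant on smooth affine schemes and deduced that $\Sing G$ is $\A^1$-local. Balwe and Sawant \cite[Theorem 1]{BS} showed that the three properties are equivalent when $k$ is infinite and perfect. Balwe, Hogadi and Sawant \cite[\S 3.1]{BHS} extended the equivalence to reductive groups over any field.

Now let $G$ be any group scheme locally of finite type over $k$, and let $H$ be its largest smooth, connected, affine $k$-subgroup. Over an algebraically closed field, $H$ modulo its unipotent radical is reductive, and the adjoint group of this quotient is a product of simple groups. We call the homomorphisms from $H$ to these simple groups the \emph{simple factors} of $H$. For a field extension $F/k$, consider the following hypothesis:
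\[
(\ast)\quad \text{No simple factor of $H_{\overline F}$ kills all the cocharacters $\G_m\to H_F$ defined over $F$.}
\]
For reductive groups, this is Raghunathan's condition.

\begin{introthm}[Theorem \ref{thm global}]
\label{intro 1}
For a group scheme $G$ locally of finite type over an arbitrary field $k$, the following are equivalent:
\begin{itemize}
\item[(1)] $\Sing G$ is $\A^1$-local;
\item[(2)] hypothesis $(\ast)$ holds over $k$;
\item[(3)] $\HN(-,G)$ is $\A^1$-invariant on smooth affine $k$-schemes;
\item[(4)] $\HN(\A^2_k,G)$ is trivial.
\end{itemize}
\end{introthm}

Over a perfect field, Chevalley's structure theorem reduces such questions to reductive groups (compare \cite[Remark 1.2]{BHS}). Over an imperfect field this reduction is not available. The geometric unipotent radical need not be defined over $k$, and unipotent groups can have nontrivial torsors on affine schemes. Theorem \ref{intro 1} covers in particular pseudo-reductive groups, wound unipotent groups and their extensions. Bouthier, \v{C}esnavi\v{c}ius and Scavia \cite{BCS} recently proved the Grothendieck-Serre statement for all smooth $k$-groups. The equivalence of (2) and (3) settles the companion question of Bass-Quillen type. The failure of (4) for many anisotropic semisimple groups, including those of classical type, is \cite[Theorem B]{Rag}.

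Conditions (1) and (3) refer to all smooth affine schemes at once. Our second theorem says exactly on which schemes they fail.

\begin{introthm}[Theorem \ref{thm local}]
\label{intro 2}
Let $G$ and $k$ be as in Theorem \ref{intro 1}, and let $X$ be a connected smooth affine $k$-scheme. The following are equivalent:
\begin{itemize}
\item[(1)] $(\Sing G)(X)\to (L_{\A^1}G)(X)$ is a weak equivalence;
\item[(1$'$)] morphisms $X\to G$ that become equal in $\sH(k)$ are naively homotopic;
\item[(2)] hypothesis $(\ast)$ holds over the function field $k(X)$;
\item[(3)] $\HN(X,G)\to\HN(X\times\A^n,G)$ is bijective for every $n$;
\item[(3$'$)] this map is bijective for some $n\geq 1$ with $n+\dim X\geq 2$.
\end{itemize}
\end{introthm}

The inequality in (3$'$) is sharp. When the conditions fail, each map in (3$'$) misses infinitely many torsors.

The main work is in the implication $(2)\Rightarrow(3)$, which has two ingredients. The first is a theorem of Horrocks type for all smooth, connected, affine groups satisfying $(\ast)$ (Theorem \ref{thm horrocks}). As in the reductive case \cite{Rag, PSV, CF}, we modify a torsor on $\P^1$ at infinity by unipotent elements. We let the modifications vary in an affine space, so that it is enough to find a suitable one over an algebraically closed field. In this way, inseparable residue fields cause no difficulty. The second ingredient is that homotopy invariance of torsors is local for the Nisnevich topology (Theorem \ref{thm nisnevich}). It is needed because, starting from isotropy over $k(X)$, we construct cocharacters only Nisnevich locally on $X$. The facts that we use from \cite{BCS} are listed in Theorem \ref{thm BCS}.

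The paper is organized as follows. Section \ref{sec prelim} recalls patching of torsors and its relation to the singular construction. Section \ref{sec groups} treats the isotropy hypothesis and its behaviour under specialization. We prove homotopy invariance in Section \ref{sec invariance}. In Section \ref{sec failure}, we construct the counterexamples and deduce the two theorems.

\section{Preliminaries on the singular construction and torsors}
\label{sec prelim}

For a smooth $k$-scheme $X$, let $Sm/X$ be the Nisnevich site of smooth, separated $X$-schemes of finite type. For a sheaf of groups $G$, we have $(\Sing G)(Y)=G(Y\times\Delta^\bullet)$, where $\Delta^n\simeq\A^n$ is the algebraic $n$-simplex. Elements $g,h\in G(Y)$ lie in the same component of this simplicial group if and only if they are naively homotopic. Equivalently, $g^{-1}h=\alpha(1)$ for some $\alpha\in G(Y\times\A^1)$ with $\alpha(0)=1$.

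We write $\Ex$ for the Nisnevich fibrant replacement and $L_{\A^1}$ for the $\A^1$-fibrant replacement \cite{MV}. Thus $\pi_0((L_{\A^1}G)(Y))=\Hom_{\sH(k)}(Y,G)$. A simplicial sheaf $\sX$ is \emph{$\A^1$-local} if $(\Ex\sX)(Y)\to(\Ex\sX)(Y\times\A^1)$ is a weak equivalence for all $Y$. The natural map $\Ex\Sing G\to L_{\A^1}G$ is a sectionwise weak equivalence precisely when $\Sing G$ is $\A^1$-local. Up to weak equivalence, these functors commute with restriction from $Sm/k$ to $Sm/X$.

Torsors under smooth groups are understood in the \'etale topology. A \emph{Nisnevich torsor} is one that is locally trivial in the Nisnevich topology.

\begin{definition}
An \emph{elementary square} $(B,f,B')$ consists of an \'etale ring homomorphism $B\to B'$ and an element $f\in B$ such that $B/f\to B'/f$ is an isomorphism. In this case $B/f^n\simeq B'/f^n$ for all $n$.
\end{definition}

Let $\Gamma$ be a group scheme over $B$. Sections of $\Gamma$ and $\Gamma$-torsors can be glued along such a square. For $\gamma\in\Gamma(B'_f)$, let $E(\gamma)$ be the Nisnevich torsor on $B$ obtained by gluing the trivial torsors on $B_f$ and $B'$ by means of $\gamma$. It is trivial if and only if $\gamma\in\Gamma(B_f)\Gamma(B')$.

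\begin{notation}
We write $N\Gamma(B)$ for the group of $\gamma\in\Gamma(B[t])$ with $\gamma(0)=1$.
\end{notation}

For $\gamma\in N\Gamma(B'_f)$, the torsor $E(\gamma)$ on $B[t]$ is trivial at $t=0$. A factorization $\gamma=\alpha\beta$ can be replaced by $\gamma=(\alpha\,\alpha(0)^{-1})(\beta(0)^{-1}\beta)$. Hence
\begin{equation}
\label{eq factor}
E(\gamma)\text{ is trivial}\iff \gamma\in N\Gamma(B_f)\, N\Gamma(B').
\end{equation}

The next lemma goes back to Quillen \cite{Qui}.

\begin{lemma}
\label{lem quillen}
\begin{itemize}
\item[(a)] Let $\Gamma$ be an affine, finitely presented group scheme over a ring $R$. Let $f\in R$ and let $y=(y_1,\dots,y_m)$ be variables. If $\delta\in\Gamma(R_f[y])$ and $\delta(0)=1$, then $\delta(f^My)$ lifts to $\Gamma(R[y])$ for some $M\geq 0$.
\item[(b)] Let $H$ be a smooth affine $k$-group and $A$ a $k$-algebra. An $H$-torsor on $A[t]$ is trivial if it is trivial at $t=0$ and trivial on $A_{\mathfrak p}[t]$ for every prime $\mathfrak p$.
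\end{itemize}
\end{lemma}

\begin{proof}
The colimit of $R[y]\to R[y]\to\cdots$ under $y\mapsto fy$ is $R\times_{R_f}R_f[y]$. The pair $(1,\delta)$ is a point of $\Gamma$ over this ring, so it comes from a finite stage. This proves (a). Part (b) follows from \cite[Theorem 3.2.5]{AHW2}.
\end{proof}

The following criterion is due to Asok, Hoyois and Wendt \cite[\S 2]{AHW2}. We recall the proof, since our groups need not be of finite type.

\begin{proposition}
\label{prop formal}
Let $X$ be a smooth $k$-scheme and $G$ a sheaf of groups on $Sm/k$. Suppose that $\HN(-,G)$ is $\A^1$-invariant on the affine schemes in $Sm/X$. Then the restriction of $\Sing G$ to $Sm/X$ is $\A^1$-local, and $(\Sing G)(Y)\to(L_{\A^1}G)(Y)$ is a weak equivalence for every affine $Y\in Sm/X$.
\end{proposition}

\begin{proof}
By \cite[Theorems 3.3.4 and 5.1.3]{AHW1}, it is enough to show that $\Sing G$ takes each elementary square $(B,f,B')$ in $Sm/X$ to a homotopy cartesian square. The map
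\[
G(B_f[\Delta^\bullet])\times G(B'[\Delta^\bullet])\to G(B'_f[\Delta^\bullet]),\qquad (a,b)\mapsto ab^{-1},
\]
is a principal fibration onto its image, with group $G(B[\Delta^\bullet])$. An $n$-simplex $\gamma$ lies in the image if and only if $E(\gamma)$ is trivial on $B[\Delta^n]$. By hypothesis, this can be tested at any one vertex. So the image is a union of components, and the map is a Kan fibration. Its homotopy fiber over $1$ is therefore $G(B[\Delta^\bullet])$, as required.
\end{proof}

\section{Algebraic groups and the isotropy hypothesis}
\label{sec groups}

\subsection{Structure of algebraic groups}

Let $G$ be a group scheme locally of finite type over $k$. It has a largest smooth closed subgroup, through which every morphism from a smooth $k$-scheme factors \cite[Lemma C.4.1]{CGP}. This subgroup represents the same sheaf on $Sm/k$, so \emph{we assume from now on that $G$ is smooth}. We always write $H$ for its largest smooth, connected, affine $k$-subgroup. It is normal, and the identity component of $G/H$ is a pseudo-abelian variety \cite{Tot, BCS}.

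A cocharacter $\lambda$ of $H_A$, for a $k$-algebra $A$, defines smooth closed subgroup schemes $U(\lambda)\subset P(\lambda)\subset H_A$ with connected fibers. They consist of the points $g$ for which $\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}$ equals $1$, respectively exists. Their formation commutes with base change. Over a field, a surjection of smooth, connected, affine groups maps them onto the corresponding subgroups of the target \cite[Proposition 2.1.8, Corollary 2.1.9]{CGP}.

A smooth, connected, affine $k$-group is \emph{pseudo-reductive} if it has no nontrivial smooth, connected, unipotent, normal $k$-subgroup. It is \emph{quasi-reductive} if it has no such subgroup that is split.

\begin{theorem}[Bouthier, \v{C}esnavi\v{c}ius, Scavia]
\label{thm BCS}
Let $k$ be any field, $Y$ a smooth $k$-scheme and $H$ a smooth, connected, affine $k$-group.
\begin{itemize}
\item[(a)] A generically trivial $H$-torsor on $Y$ is Zariski locally trivial.
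\item[(b)] A rational section of a torsor on $Y$ under a pseudo-abelian variety extends to $Y$.
\item[(c)] If $H$ is pseudo-reductive and $\lambda$ is a cocharacter of $H$, then $H/P(\lambda)$ satisfies the valuative criterion of properness for discrete valuation rings that are geometrically regular over $k$.
\item[(d)] If $H$ is quasi-reductive, an $H$-torsor on $\P^1_k$ that is trivial at a $k$-point is induced from $\sO(1)$ by a cocharacter.
\item[(e)] If $H$ is quasi-reductive and contains no nontrivial split torus, then $H(k(\!(\tau)\!))=H(k[\![\tau]\!])$.
\end{itemize}
\end{theorem}

These statements are found in \cite{BCS}: see Theorem 1.1.1, \S 1.1, \S 1.2, Theorem 1.3.1 and Theorem 1.4.1(b), respectively.

\begin{lemma}
\label{lem reduction}
Let $Y$ be a smooth $k$-scheme and $F/k$ a field extension.
\begin{itemize}
\item[(a)] Every $\alpha\in G(Y\times\A^1)$ with $\alpha(0)=1$ lies in $H(Y\times\A^1)$.
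\item[(b)] The map $\HN(Y,H)\to\HN(Y,G)$ is surjective.
\item[(c)] Every generically trivial $H$-torsor on $\A^1_F$ is trivial.
\end{itemize}
\end{lemma}

\begin{proof}
A rational map from a smooth $k$-scheme to $G/H$ is a morphism. Indeed, its projection to the \'etale group of components extends by normality, and then Theorem \ref{thm BCS}(b) applies.

(a) The image of $\alpha$ in $G/H$ extends to $Y\times\P^1$. Over an algebraically closed field, every morphism from $\P^1$ to an algebraic group is constant. As $Y$ is reduced, the image of $\alpha$ is $1$.

(b) Let $E$ be a Nisnevich $G$-torsor and choose a rational section. The induced rational section of $E/H$ extends uniquely on a trivializing cover, hence on $Y$. Its preimage in $E$ is a generically trivial $H$-torsor inducing $E$. Now apply Theorem \ref{thm BCS}(a).

(c) Let $R$ be the largest split unipotent normal subgroup of $H_F$. Extend the torsor to $\P^1_F$ so that it is trivial near $\infty$. By Theorem \ref{thm BCS}(d), the induced $H_F/R$-torsor is trivial on $\A^1_F$. So the given torsor reduces to $R$, and $R$-torsors on affine schemes are trivial.
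\end{proof}

\begin{lemma}
\label{lem cochar}
\begin{itemize}
\item[(a)] If $A$ is a local $k$-algebra and $\lambda$ is a cocharacter of $H_A$, then $U(\lambda)$ is isomorphic to an affine space as a pointed $A$-scheme.
\item[(b)] Let $H_1\to H_2$ be a surjection of smooth, connected, affine groups over a field, with smooth connected kernel. Then every cocharacter of $H_2$ has a positive multiple that lifts to $H_1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Conjugation by $\lambda$ contracts $U(\lambda)$ to the identity. So $\sO(U(\lambda))$ is nonnegatively graded, with $A$ in degree $0$. Let $I$ be the ideal of elements of positive degree. Lift a homogeneous basis of the free module $I/I^2$ to homogeneous elements of $I$. By smoothness, the resulting map $A[x_1,\dots,x_r]\to\sO(U(\lambda))$ is an isomorphism on the graded pieces of the filtrations by powers of the augmentation ideals. These filtrations are finite in each degree, so the map is an isomorphism.

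(b) The preimage of a torus $S\subset H_2$ is smooth and connected. It contains a maximal torus defined over the base field, which surjects onto $S$. A surjection of tori splits up to isogeny.
\end{proof}

\subsection{The isotropy hypothesis}

Let $\pi\colon H_{\overline k}\to H_\pi$ run through the simple factors of $H_{\overline k}$, as defined in the introduction. For an algebraically closed field $\Omega\supset k$, the simple factors of $H_\Omega$ are obtained from these by base change along any $k$-embedding $\overline k\to\Omega$. It is convenient to extend $(\ast)$ from fields to rings.

\begin{hypothesis}
\label{hyp}
We say that $(\ast)$ \emph{holds over a $k$-algebra $A$} if there are finitely many cocharacters $\lambda_i$ of $H_A$ such that, at each geometric point of $\Spec A$, no simple factor kills all the $\lambda_i$.
\end{hypothesis}

If $(\ast)$ holds over $A$, then it holds over every $A$-algebra. By Lemma \ref{lem cochar}(b), its validity over a field is unchanged if $H$ is replaced by its maximal pseudo-reductive quotient.

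\begin{examples}
\label{examples}
The hypothesis is vacuous if $H$ is solvable. It holds if $H$ has a split maximal torus, and hence over every separably closed field. It holds over every finite field, because the reductive quotient is then quasi-split by Lang's theorem. If $H$ is reductive, the almost $k$-simple factors of its derived group correspond to the Galois orbits of simple factors, and $(\ast)$ over $k$ says that all of them are isotropic.
\end{examples}

\begin{lemma}
\label{lem lines}
Let $\pi$ be a simple factor of $H_{\overline k}$.
\begin{itemize}
\item[(a)] There are a finite separable extension $L\subset\overline k$ of $k$ and a morphism $u\colon\A^1_L\to H_L$ such that $u(0)=1$ and $\pi u$ is nonconstant.
\item[(b)] Let $F/k$ be a field extension, with $\overline k\subset\overline F$. If $\pi$ kills every cocharacter of $H_F$, then $\pi\alpha$ is constant for every $\alpha\in H(F[s])$.
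\end{itemize}
\end{lemma}

\begin{proof}
(a) Over the separable closure $k_s$, choose a cocharacter $\lambda$ with $\pi\lambda\neq1$. Then $\pi$ is nonconstant on the affine space $U(\lambda)$. Since $k_s$ is infinite, $\pi$ is nonconstant on some $k_s$-line through the origin.

(b) Let $M\subset H_F$ be the smooth, connected, normal subgroup generated by the conjugates of all split $F$-tori. Let $M'$ be the preimage of the largest split unipotent normal subgroup of $H_F/M$. By assumption $\pi$ kills $M$. Then $\pi(M')$ is smooth, connected, unipotent and normal in $H_\pi$, so it is trivial. The group $H'=H_F/M'$ is quasi-reductive, and it has no nontrivial split torus by Lemma \ref{lem cochar}(b). Theorem \ref{thm BCS}(e), with $\tau=1/s$, gives $H'(F[s])=H'(F)$.
\end{proof}

\begin{proposition}
\label{prop specialization}
Let $X$ be a connected smooth $k$-scheme such that $(\ast)$ holds over $K=k(X)$. Then $(\ast)$ holds over the residue field of every point $x\in X$, and over some affine Nisnevich neighbourhood of $x$.
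\end{proposition}

\begin{proof}
Let $\kappa$ be the residue field of $x$. Suppose first that $x$ has codimension $1$. We may assume that $H$ is pseudo-reductive. Let $O'$ be a strict henselization of $O=\sO_{X,x}$, with fraction field $K'$. It is a geometrically regular discrete valuation ring over $k_s$. We use $k_s\subset O'$ to identify the simple factors over $\overline K$ and over $\overline\kappa$.

Let $\lambda$ be a cocharacter of $H_K$. Over a separable closure of $K'$, it is conjugate to a cocharacter $\lambda_0$ of $H_{k_s}$, by the conjugacy of maximal tori. The transporter from $\lambda_0$ to $\lambda$ is a $K'$-torsor under the centralizer of $\lambda_0$, so it defines a $K'$-point of $H_{k_s}/P(\lambda_0)$. By Theorem \ref{thm BCS}(c), this point extends to $O'$. It then lifts to some $h\in H(O')$, because $P(\lambda_0)$ is smooth. It follows that the schematic closure of $P(\lambda)$ in $H_O$ becomes $P(h\lambda_0h^{-1})$ over $O'$.

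The special fiber $Q\subset H_\kappa$ of this closure thus satisfies $Q_{\kappa_s}=P(\mu)$, where $\mu$ is conjugate to $\lambda_0$. Choose a maximal $\kappa$-torus $T$ of $Q$. It is also maximal in $H_\kappa$. After conjugating by $Q(\kappa_s)$, we may assume that $\mu$ takes values in $T$. All Galois conjugates of $\mu$ define the subgroup $Q$, so they define the same parabolic subgroup of the reductive quotient of $H_{\overline\kappa}$. Each root therefore has the same sign (positive, zero or negative) on all of them, and on their sum $\nu$. The cocharacter $\nu$ is defined over $\kappa$, and a simple factor kills $\nu$ if and only if it kills $\lambda$. Hence $(\ast)$ holds over $\kappa$.

For general $x$ we use induction on $\dim X$, allowing $k$ and the smooth, connected, affine group $H$ to vary. There is nothing to prove in dimension $0$. Otherwise, shrink $X$ around $x$ so that there is a smooth morphism $X\to\A^1_k$. Let $X_1$ be the connected component through $x$ of the fiber containing $x$. It is smooth of dimension $\dim X-1$ over a residue field $k_1$ of $\A^1_k$. Its generic point has codimension at most $1$ in $X$, so $(\ast)$ holds over $k_1(X_1)$. Now apply the induction hypothesis to $X_1$ and $H_{k_1}$.

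Finally, the functor of cocharacters of $H$ is represented by a smooth $k$-scheme \cite[XI, 4.2]{SGA3}. So cocharacters $\lambda_i$ witnessing $(\ast)$ over $\kappa$ lift to a Nisnevich neighbourhood $X'$ of $x$. The locus in $X'_{\overline k}$ where no $\pi$ kills all the $\lambda_i$ is open, and it is a union of fibers of the open map $X'_{\overline k}\to X'$. Shrinking $X'$ finishes the proof.
\end{proof}

\section{Affine homotopy invariance for \texorpdfstring{$G$}{G}-torsors}
\label{sec invariance}

\subsection{Torsors on the projective line}

In this subsection, we assume that $k$ is infinite. We begin with a standard consequence of deformation theory (compare \cite[\S 3]{CF}).

\begin{lemma}
\label{lem rigidity}
Let $Y$ be a noetherian affine $k$-scheme and let $\sE$ be an $H$-torsor on $\P^1_Y$ that is trivial along $\infty$. The set $Y^\circ$ of points of $Y$ at which the geometric fiber of $\sE$ is trivial is open, and $\sE$ is trivial on $\P^1_{Y^\circ}$.
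\end{lemma}

\begin{proof}
By the theory of Hilbert schemes, the functor of sections of $\sE\to\P^1_Y$ is represented by a $Y$-scheme $\Sigma$ locally of finite type. Along any section, the relative tangent bundle of $\sE$ is trivial. Since $H^1(\P^1,\sO)=0$, sections are unobstructed, and $\Sigma\to Y$ is smooth. Its image is $Y^\circ$, which is therefore open. As $H$ is affine, $H(\P^1_R)=H(R)$ for every $k$-algebra $R$. So $\Sigma\to Y^\circ$ is an $H$-torsor. Evaluation at $\infty$ maps it equivariantly to a trivial torsor, so it has a section.
\end{proof}

We write $[n]$ for the endomorphism $t\mapsto t^n$ of $\P^1$.

\begin{proposition}
\label{prop power}
There is an integer $N\geq1$, depending only on $H$, with the following property. Let $A$ be a noetherian local $k$-algebra over which $(\ast)$ holds, and let $\sE$ be an $H$-torsor on $\P^1_A$ that is trivial on an open neighbourhood $W$ of the section $\infty$. Then $[N]^*\sE$ is trivial on $\A^1_A$.
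\end{proposition}

\begin{proof}
We may assume that $W$ misses the zero section. Fix a section $\sigma$ of $\sE$ on $W$. For $g\in H(A[t^{\pm1}])$, define the \emph{modification} $\sE^g$ by gluing $\sE|_{\A^1_A}$ to the trivial torsor on $W$, identifying $\sigma g$ with the unit section. It agrees with $\sE$ on $\A^1_A$, and it again has a distinguished section on $W$. We are free to replace $\sE$ by a modification, or by its pullback along $[n]$ for an $n$ depending only on $H$.

\smallskip
\noindent\emph{Step 1: making the degree zero.}
Let $C$ be the maximal torus of the commutative group $H/[H,H]$. In characteristic $0$, it is a direct factor. In characteristic $p$, raising to a large power of $p$ maps $H/[H,H]$ onto $C$. In both cases we get a surjection $\chi\colon H\to C$ such that every character of $H_{\overline k}$ has a positive multiple factoring through $\chi$. A maximal $k$-torus $T\subset H$ surjects onto $C$. So there are $n\geq1$ and $j\colon C\to T$ such that $\chi j$ is the $n$th power map.

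Over a finite Galois extension of $k$ splitting $C$, each character of $C$ turns $\sE$ into a line bundle, whose degree on the fibers is locally constant. By Galois descent, these degrees define a cocharacter $\deg\sE$ of $C_A$. Pullback along $[n]$ multiplies the degree by $n$. Modification by $\nu(t)$, for a cocharacter $\nu$ of $H_A$, adds $\chi\nu$ to it. We pull back along $[n]$ and then modify using $\nu=-j(\deg\sE)$. Thus we may assume that $\deg\sE=0$.

\smallskip
\noindent\emph{Step 2: the geometric closed fiber.}
Let $\Omega$ be an algebraic closure of the residue field $\kappa$ of $A$. Let $R$ be the unipotent radical of $H_\Omega$, and put $\overline H=H_\Omega/R$. We identify $T_\Omega$ with its image in $\overline H$. Put $F=\Omega(t)$, and let $O\subset F$ be the local ring at $\infty$.

The induced $\overline H$-torsor on $\A^1_\Omega$ is generically trivial. It therefore reduces to a Borel subgroup, by the valuative criterion, and so has a section $e$. Write $\sigma=ex$ with $x\in\overline H(F)$. Since $\deg\sE=0$, every character of $\overline H$ maps $x$ into $O^\times$.

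Let $\overline H(F)^+$ be the subgroup generated by the $F$-points of the root groups. It is normal, and $\overline H(F)=T(F)\overline H(F)^+$ by the Bruhat decomposition. Hence
\[
x=h\,\nu(t)\,w,\qquad h\in T(O),\quad \nu\in X_*(T_\Omega),\quad w\in\overline H(F)^+.
\]
All characters of $\overline H$ kill $\nu$, so $\nu$ is torsion modulo the coroot lattice. Let $m$ be the order of the torsion subgroup of $X_*(T_\Omega)$ modulo that lattice. Then $\nu(t^m)\in\overline H(F)^+$, because coroots take values in this group. After pulling back along $[m]$, we may therefore assume that $x=hw$ with $h\in\overline H(O)$ and $w\in\overline H(F)^+$. We put $N=nm$, and it remains to show that the torsor we now have is trivial on $\A^1_A$.

\smallskip
\noindent\emph{Step 3: a family of modifications.}
Let $\lambda_i$ be cocharacters witnessing $(\ast)$ over $A$. In each almost simple factor $D$ of $\overline H$, some $\lambda_i$ defines a pair of opposite proper parabolic subgroups. The $F$-points of their unipotent radicals generate $D(F)^+$ \cite[Proposition 6.2]{BT}. So $w^{-1}$ is a product of $F$-points of the subgroups $U(\pm\lambda_i)$ of $\overline H$. Each of these points lifts to the corresponding subgroup of $H_\Omega$. Indeed, the kernel $R\cap U(\pm\lambda_i)$ is the subgroup of $R$ contracted by $\pm\lambda_i$. It is smooth, connected and unipotent \cite[\S 2.1]{CGP}, hence split over $\Omega$.

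By Lemma \ref{lem cochar}(a), multiplication in $H_A$ of a suitable sequence of the subgroups $U(\pm\lambda_i)$ is a morphism $\Phi\colon\A^r_A\to H_A$. We have just shown that, for such a $\Phi$,
\begin{equation}
\label{eq integral}
x\,\Phi(y)\in\overline H(O)
\end{equation}
for some $y\in F^r$. This condition on $y$ is open in the topology defined by the valuation at $\infty$. So it holds for some $y\in\Omega[t^{\pm1}]^r$, with exponents in an interval $[-d,d]$, say.

Let $Y$ be the affine space over $A$ of $r$-tuples of Laurent polynomials with exponents in $[-d,d]$. Apply $\Phi$ to the universal tuple and modify the pullback of $\sE$ by the result. This gives a torsor $\sE'$ on $\P^1_Y$ that is trivial along $\infty$. At the $\Omega$-point $y$ of $Y$, the section $e$ extends across $\infty$ by \eqref{eq integral}. The fiber of $\sE'$ at $y$ therefore reduces to $R$, and it is trivial because $H^1(\P^1_\Omega,\sO)=0$.

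Hence the open set $Y^\circ$ of Lemma \ref{lem rigidity} meets the closed fiber $Y_\kappa$. Since $\kappa$ is infinite and $Y$ is an affine space, $Y^\circ$ contains a $\kappa$-point, which lifts to an $A$-point of $Y$. As $A$ is local, the lift lies in $Y^\circ$. It defines a modification of $\sE$ that is trivial on $\P^1_A$. So $\sE$ is trivial on $\A^1_A$.
\end{proof}

For reductive groups, the next theorem is contained in \cite[Theorem 4.2]{CF}. The last step of the proof is an observation of Gabber recorded in \cite[\S 2]{Ces}.

\begin{theorem}
\label{thm horrocks}
Let $A$ be a noetherian $k$-algebra over which $(\ast)$ holds. An $H$-torsor $E$ on $A[t]$ that becomes trivial after inverting a monic polynomial is trivial.
\end{theorem}

\begin{proof}
Extend $E$ to a torsor $\sE$ on $\P^1_A$ that is trivial near $\infty$. Let $\mathfrak p$ be a prime of $A$. By Proposition \ref{prop power}, $[N]^*\sE$ is trivial on $\A^1_{A_{\mathfrak p}}$, which is a neighbourhood of the zero section. We apply the proposition again, in the coordinate $1/t$, and find that $[N^2]^*\sE$ is trivial on $\P^1_{A_{\mathfrak p}}\setminus\{0\}$. This torsor is also trivial along $\infty$ over $A$. By Lemma \ref{lem quillen}(b), it is trivial on $\P^1_A\setminus\{0\}$. Restricting to $t=1$ shows that $E|_{t=1}$ is trivial.

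Now apply this conclusion over the ring $A[s]$ to the pullback of $E$ along $t\mapsto t+s-1$, which satisfies the same hypothesis. Its restriction to $t=1$ is $E$, written in the variable $s$.
\end{proof}

\subsection{A Nisnevich local-global principle}

In this subsection, $A$ is any noetherian ring and $\Gamma$ is an affine group scheme of finite type over $A$.

\begin{definition}
A smooth $A$-algebra $C$ is \emph{good for $\Gamma$} if, for every smooth $C$-algebra $B$, each Nisnevich $\Gamma$-torsor on $B[t]$ that is trivial at $t=0$ is trivial.
\end{definition}

Smooth algebras over a good algebra are good. We first show that, over a good algebra, homotopies can be extended to affine spaces.

\begin{lemma}
\label{lem extension}
Let $C$ be good for $\Gamma$.
\begin{itemize}
\item[(a)] If $B$ and $B/f$ are smooth over $C$, then $N\Gamma(B)\to N\Gamma(B/f)$ is surjective.
\item[(b)] If $D$ is \'etale over $C$, there is a $C$-algebra homomorphism $C[x_1,\dots,x_m]\to D$ that induces a surjection on $N\Gamma$.
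\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $B/f$ is smooth over $C$, there is an elementary square $(B,f,B')$ such that $B'\to B/f$ has a $C$-algebra section \cite[Tag 07M7]{Stacks}. So any $\gamma\in N\Gamma(B/f)$ lifts to some $\gamma'\in N\Gamma(B')$. Since $C$ is good, \eqref{eq factor} gives
\[
\gamma'(t/f)=\alpha(t)\beta(t),\qquad \alpha\in N\Gamma(B_f),\quad\beta\in N\Gamma(B').
\]
Substitute $ft$ for $t$. The elements $\alpha(ft)$ and $\gamma'(t)\beta(ft)^{-1}$ agree over $B'_f$, so they glue to an element of $N\Gamma(B)$. It lifts $\gamma$, because $\beta(ft)\equiv1$ modulo $f$.

(b) By \cite[Tag 00U9]{Stacks}, we can write $D=C[x_1,\dots,x_n]/(f_1,\dots,f_n)$, where the Jacobian determinant $J$ is invertible in $D$. Put $P=C[x_1,\dots,x_{n+1}]/(x_{n+1}J-1)$. In the chain
\[
C[x_1,\dots,x_{n+1}]\to P\to P/(f_1)\to\cdots\to P/(f_1,\dots,f_n)=D,
\]
every ring is smooth over $C$ and every map is the quotient by one element. Apply (a) to each map.
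\end{proof}

\begin{theorem}
\label{thm nisnevich}
If $\Spec A$ has a Nisnevich cover by spectra of algebras that are good for $\Gamma$, then $A$ is good for $\Gamma$.
\end{theorem}

\begin{proof}
Elementary squares are stable under base change and generate the Nisnevich topology on affine schemes \cite[Proposition 2.3.2]{AHW1}. The given cover is therefore refined by one built from finitely many elementary squares. By induction, it suffices to treat a single square $(A,f,A')$ with $A_f$ and $A'$ good.

Let $B$ be smooth over $A$ and put $B'=B\otimes_AA'$. Let $E$ be a Nisnevich torsor on $B[t]$ with a section at $t=0$. It is trivial on $B_f[t]$ and on $B'[t]$, and we may choose the trivializations to extend the given section. Thus $E=E(\gamma)$ with $\gamma\in N\Gamma(B'_f)$.

Apply Lemma \ref{lem extension}(b) to $C=B_f$ and $D=B'_f$. Suppressing the variable $t$, we get $\gamma=\widetilde\gamma(b/f^r)$ with
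\[
\widetilde\gamma\in N\Gamma(B_f[x]),\qquad x=(x_1,\dots,x_m),\qquad b\in (B')^m,\qquad r\geq0.
\]
Consider the element
\[
\delta(x,y)=\widetilde\gamma(x/f^r)^{-1}\,\widetilde\gamma(x/f^r+y)\in\Gamma(B_f[t,x,y]).
\]
It satisfies $\delta(x,0)=1$. By Lemma \ref{lem quillen}(a), $\delta(x,f^My)$ lifts to $\Gamma(B[t,x,y])$ for some $M$. Since $B/f^{M+r}\simeq B'/f^{M+r}$, we can write $b=c+f^{M+r}c'$ with $c\in B^m$ and $c'\in(B')^m$. Then
\[
\gamma=\widetilde\gamma(c/f^r)\cdot\delta(c,f^Mc')\in\Gamma(B_f[t])\,\Gamma(B'[t]),
\]
so $E$ is trivial.
\end{proof}

\subsection{Homotopy invariance under generic isotropy}

We return to an arbitrary field $k$. The use of Gabber's presentation lemma below follows \cite{CTO} and \cite{AHW3}. We add a base change, because our cocharacters are not defined over $k$.

\begin{proposition}
\label{prop good}
A smooth $k$-algebra over which $(\ast)$ holds is good for $H$.
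\end{proposition}

\begin{proof}
Since $(\ast)$ passes to algebras, it suffices to prove the following. If $(\ast)$ holds over a smooth $k$-domain $B$, then a Nisnevich $H$-torsor $E$ on $B[t]$ that is trivial at $t=0$ is trivial.

If $k$ is finite, the unipotent radical $R$ of $H$ is defined and split over $k$, and $H/R$ is quasi-split. The induced $H/R$-torsor is trivial by \cite[Theorem 2.4]{AHW3}. So $E$ reduces to $R$ and is trivial.

Let $k$ be infinite. By Lemma \ref{lem quillen}(b), it is enough to trivialize $E$ over a neighbourhood of each point $y$ of $Y=\Spec B$. The torsor $E$ is generically trivial, so it is trivial on $k(Y)[t]$ by Theorem \ref{thm horrocks}. Hence it is trivial on $(Y\setminus Z)\times\A^1$ for some proper closed subset $Z$, and we may assume that $y\in Z$.

By Gabber's presentation lemma \cite[Theorem 3.1.1]{CTHK}, there are an open neighbourhood $U$ of $y$, a smooth affine $k$-scheme $V$ and an \'etale morphism
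\[
\varphi=(\psi,v)\colon U\to V\times\A^1_z
\]
with the following properties. It maps $Z\cap U$ isomorphically onto a closed subscheme $Z'$ that is finite over $V$, and $\varphi^{-1}(Z')=Z\cap U$. Gluing $E$ to the trivial torsor away from $Z'$ gives a torsor $E'$ on $V\times\A^1_z\times\A^1_t$ whose pullback along $\varphi$ is $E|_{U\times\A^1}$. It becomes trivial after inverting a monic polynomial in $\sO(V)[z]$.

Let $\Spec B_1\subset U$ be an open neighbourhood of $y$. Pull $E'$ back along $\psi$ to a torsor on $B_1[t][z]$. Since $(\ast)$ holds over $B_1[t]$, this torsor is trivial by Theorem \ref{thm horrocks}. Its restriction to $z=v$ is the restriction of $E$ to $B_1[t]$.
\end{proof}

\begin{theorem}
\label{thm invariance}
Let $X$ be a connected smooth $k$-scheme such that $(\ast)$ holds over $k(X)$. Then $\HN(Y,G)\to\HN(Y\times\A^1,G)$ is bijective for every affine $Y\in Sm/X$.
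\end{theorem}

\begin{proof}
The zero section gives injectivity. For surjectivity, we may assume that $G=H$ by Lemma \ref{lem reduction}(b). Let $E$ be a Nisnevich $H$-torsor on $Y\times\A^1$, let $E_0$ be its restriction to the zero section, and let $\Gamma$ be the automorphism group scheme of $E_0$. By Proposition \ref{prop specialization}, $Y$ has an affine Nisnevich cover over whose members $(\ast)$ holds and $\Gamma\simeq H$. By Proposition \ref{prop good} and Theorem \ref{thm nisnevich}, $\sO(Y)$ is good for $\Gamma$. The scheme of isomorphisms from $E_0\times\A^1$ to $E$ is a Nisnevich $\Gamma$-torsor that is trivial at $t=0$. It therefore has a section.
\end{proof}

\section{Characterization of \texorpdfstring{$\A^1$}{A1}-locality and applications}
\label{sec failure}

\subsection{Failure in the absence of isotropy}

In this subsection, $X=\Spec A$ is a connected smooth affine $k$-scheme, and we assume that $(\ast)$ \emph{fails} over $K=k(X)$. By Examples \ref{examples}, $k$ is infinite. Fix $\overline k\subset\overline K$ and a simple factor $\pi$ of $H_{\overline k}$ that kills all cocharacters of $H_K$. Let $u\colon\A^1_L\to H_L$ be as in Lemma \ref{lem lines}(a). Choose a regular function $\rho$ on $H_\pi$ such that
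\begin{equation}
\label{eq leading}
\rho(\pi u(s))=cs^e+(\text{terms of lower degree}),\qquad c\in\overline k^{\,\times},\quad e\geq1.
\end{equation}
For a primitive element $\theta$ of $L/k$, let $p\in k[z]$ be its minimal polynomial and put $q=p/(z-\theta)\in L[z]$. Since $q(\theta)\neq0$,
\begin{equation}
\label{eq square}
(k[z],\ p,\ L[z]_q)
\end{equation}
is an elementary square.

The following construction is close in spirit to Fedorov's construction of exotic bundles over the affine line \cite{Fed}.

\begin{proposition}
\label{prop torsors}
If $\dim X\geq1$, there are infinitely many pairwise non-isomorphic Nisnevich $G$-torsors on $X\times\A^1$ that are trivial on $X\times\{0\}$.
\end{proposition}

\begin{proof}
Choose $f\in A$ transcendental over $k$. The subring $\overline A\subset\overline K$ generated by $A$ and $\overline k$ is a finitely generated $\overline k$-domain on which $f$ is nonconstant. So $f-\theta$ is a non-unit of $\overline A$ for all but finitely many $\theta\in\overline k$. As $k$ is infinite, this holds for infinitely many primitive elements $\theta$ of $L/k$. Fix one of them.

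Base change of \eqref{eq square} along $z\mapsto f$ gives an elementary square $(A,p(f),A')$ with $A'=(A\otimes_kL)_{q(f)}$. Define a torsor on $A[s]$ by
\[
E_\theta=E(\gamma),\qquad \gamma=u\!\left(\frac{s}{f-\theta}\right).
\]
It is trivial at $s=0$ and over $A_{p(f)}$.

Suppose that $E_\theta$ is trivial as a $G$-torsor. By \eqref{eq factor} and Lemma \ref{lem reduction}(a), we have $\gamma=\alpha\beta$ with $\alpha\in NH(A_{p(f)})$ and $\beta\in NH(A')$. Lemma \ref{lem lines}(b) gives $\pi\alpha=1$ over $\overline K$. Hence $\pi\gamma=\pi\beta$ lies in $H_\pi(\overline A_{q(f)}[s])$. By \eqref{eq leading}, the coefficient of $s^e$ in $\rho(\pi\gamma)$ is $c/(f-\theta)^e$. So $f-\theta$ is a unit of $\overline A_{q(f)}$. This is impossible, since $q(f)$ is invertible in the nonzero ring $\overline A/(f-\theta)$.

Finally, let $\theta'$ be another such primitive element, with minimal polynomial $p'\neq p$. Since $p'(\theta)\neq0$, the same argument shows that $E_\theta$ is nontrivial over $A_{p'(f)}$, where $E_{\theta'}$ is trivial. Thus $E_\theta\not\simeq E_{\theta'}$.
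\end{proof}

The next proof glues a homotopy over a Nisnevich cover of $\A^1$. This is the method of ghost homotopies used for semisimple groups in \cite{BS15} and \cite{BHS}.

\begin{proposition}
\label{prop ghost}
There are two elements of $G(k)$ that agree in $\Hom_{\sH(k)}(\Spec k,G)$ and whose images in $G(X)$ are not naively homotopic.
\end{proposition}

\begin{proof}
Fix a square \eqref{eq square}. The $H$-torsor $E(u(1/(z-\theta)))$ on $\A^1_k$ is trivial by Lemma \ref{lem reduction}(c). So
\[
u(1/(z-\theta))=\phi\beta,\qquad\phi\in H(k[z]_p),\quad\beta\in H(L[z]_q).
\]
By \eqref{eq leading}, the image of the left side under $\pi$ is not regular at $z=\theta$, whereas $\pi\beta$ is. Hence $\pi\phi$ is nonconstant. As $k$ is infinite, there are $a,b\in k$ with $p(a)p(b)\neq0$ and $\pi\phi(a)\neq\pi\phi(b)$.

Over $L[z]_p$, the element $u(s/(z-\theta))\beta^{-1}$ is a naive homotopy from $\beta^{-1}$ to $\phi$. Since $L_{\A^1}G$ takes \eqref{eq square} to a homotopy cartesian square, the class of $\phi$ extends to an element of $\Hom_{\sH(k)}(\A^1,G)$. Therefore $\phi(a)$ and $\phi(b)$ agree in $\Hom_{\sH(k)}(\Spec k,G)$.

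If they were naively homotopic over $X$, then $\phi(a)^{-1}\phi(b)=\alpha(1)$ for some $\alpha\in NG(A)$. By Lemmas \ref{lem reduction}(a) and \ref{lem lines}(b), we would have $\alpha\in NH(A)$ and $\pi\alpha=1$ over $\overline K$. This contradicts the choice of $a$ and $b$.
\end{proof}

\subsection{The main theorems}

\begin{theorem}
\label{thm local}
Let $G$ be a group scheme locally of finite type over a field $k$, and let $X$ be a connected smooth affine $k$-scheme. Then the five conditions of Theorem \ref{intro 2} are equivalent. If they fail, each map in {\rm(3$'$)} misses infinitely many classes. If $\dim X=0$, then $\HN(X\times\A^1,G)$ is trivial for every $G$.
\end{theorem}

\begin{proof}
Condition (2) implies (3) by Theorem \ref{thm invariance}, and it implies (1) by the same theorem and Proposition \ref{prop formal}. Clearly (1) implies (1$'$), and (3) implies (3$'$). Proposition \ref{prop ghost} shows that (1$'$) implies (2).

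Suppose that (2) fails, and let $n\geq1$ satisfy $n+\dim X\geq2$. The scheme $X'=X\times\A^{n-1}$ has positive dimension and has $k(X)$ as one of its residue fields. By Proposition \ref{prop specialization}, $(\ast)$ fails over $k(X')$. Proposition \ref{prop torsors}, applied to $X'$, gives infinitely many non-isomorphic torsors on $X\times\A^n$ that are trivial on $X\times\{0\}$. Such a torsor is extended from $X$ only if it is trivial. So (3$'$) fails in the stated way.

The last assertion follows from Lemma \ref{lem reduction}(b) and (c).
\end{proof}

\begin{theorem}
\label{thm global}
Let $G$ be a group scheme locally of finite type over a field $k$. Then the four conditions of Theorem \ref{intro 1} are equivalent.
\end{theorem}

\begin{proof}
Take $X=\Spec k$. Theorem \ref{thm invariance} gives $(2)\Rightarrow(3)$, and Proposition \ref{prop formal} gives $(3)\Rightarrow(1)$. The implication $(3)\Rightarrow(4)$ holds because $\HN(\Spec k,G)$ is trivial. Condition (4) implies condition (3$'$) of Theorem \ref{intro 2} for $X$. Condition (1) implies condition (1) of Theorem \ref{intro 2} for $X$, because evaluation at $\Spec k$ is a point of the Nisnevich site. By Theorem \ref{thm local}, each of them implies (2).
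\end{proof}

Recall that a sheaf of groups is \emph{strongly $\A^1$-invariant} if both its sections and its first Nisnevich cohomology are $\A^1$-invariant on all smooth schemes. Algebraic groups with this property over perfect fields are studied in \cite[\S 4.4]{AM}.

\begin{corollary}
Let $G$ be a group scheme locally of finite type over a field $k$. If the sheaf $G$ on $Sm/k$ is $\A^1$-invariant, then it is strongly $\A^1$-invariant. In particular, this holds for every smooth wound unipotent group.
\end{corollary}

\begin{proof}
By Lemma \ref{lem lines}(a), $H$ has no simple factors, so $(\ast)$ holds. Pullback of Nisnevich $G$-torsors from $Y$ to $Y\times\A^1$ is fully faithful for every smooth $Y$, because $G$ is $\A^1$-invariant. It is essentially surjective for affine $Y$ by Theorem \ref{thm global}, and hence for all $Y$ by Zariski gluing. A wound unipotent group admits no nonconstant morphism from $\A^1$ over any separable extension of $k$ \cite[Appendix B.3]{CGP}, so it is $\A^1$-invariant.
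\end{proof}

\begin{remark}
When $(\ast)$ fails, one application of $\Ex\Sing$ does not make $G$ an $\A^1$-local object. We do not know whether finitely many applications do.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AHW1} A. Asok, M. Hoyois, M. Wendt, \emph{Affine representability results in $\A^1$-homotopy theory I: vector bundles}, Duke Math. J. 166 (2017), 1923--1953.

\bibitem{AHW2} A. Asok, M. Hoyois, M. Wendt, \emph{Affine representability results in $\A^1$-homotopy theory II: principal bundles and homogeneous spaces}, Geom. Topol. 22 (2018), 1181--1225.

\bibitem{AHW3} A. Asok, M. Hoyois, M. Wendt, \emph{Affine representability results in $\A^1$-homotopy theory III: finite fields and complements}, Algebr. Geom. 7 (2020), 634--644.

\bibitem{AM} A. Asok, F. Morel, \emph{Smooth varieties up to $\A^1$-homotopy and algebraic $h$-cobordisms}, Adv. Math. 227 (2011), 1990--2058.

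\bibitem{BHS} C. Balwe, A. Hogadi, A. Sawant, \emph{Strong $\A^1$-invariance of $\A^1$-connected components of reductive algebraic groups}, J. Topol. 16 (2023), 634--649.

\bibitem{BS15} C. Balwe, A. Sawant, \emph{$R$-equivalence and $\A^1$-connectedness in anisotropic groups}, Int. Math. Res. Not. (2015), 11816--11827.

\bibitem{BS} C. Balwe, A. Sawant, \emph{$\A^1$-connectedness in reductive algebraic groups}, Trans. Amer. Math. Soc. 369 (2017), 5999--6015.

\bibitem{BT} A. Borel, J. Tits, \emph{Homomorphismes ``abstraits'' de groupes alg\'ebriques simples}, Ann. of Math. 97 (1973), 499--571.

\bibitem{BCS} A. Bouthier, K. \v{C}esnavi\v{c}ius, F. Scavia, \emph{Generically trivial torsors under constant groups}, arXiv:2505.00505.

\bibitem{Ces} K. \v{C}esnavi\v{c}ius, \emph{Torsors on the complement of a smooth divisor}, arXiv:2204.08233.

\bibitem{CF} K. \v{C}esnavi\v{c}ius, R. Fedorov, \emph{Unramified Grothendieck-Serre for isotropic groups}, arXiv:2311.08660.

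\bibitem{CTHK} J.-L. Colliot-Th\'el\`ene, R. Hoobler, B. Kahn, \emph{The Bloch-Ogus-Gabber theorem}, Fields Inst. Commun. 16 (1997), 31--94.

\bibitem{CTO} J.-L. Colliot-Th\'el\`ene, M. Ojanguren, \emph{Espaces principaux homog\`enes localement triviaux}, Publ. Math. IH\'ES 75 (1992), 97--122.

\bibitem{CGP} B. Conrad, O. Gabber, G. Prasad, \emph{Pseudo-reductive groups}, second edition, Cambridge University Press, 2015.

\bibitem{SGA3} M. Demazure, A. Grothendieck, \emph{Sch\'emas en groupes II}, Lecture Notes in Math. 152, Springer, 1970.

\bibitem{Fed} R. Fedorov, \emph{Affine Grassmannians of group schemes and exotic principal bundles over $\A^1$}, Amer. J. Math. 138 (2016), 879--906.

\bibitem{MV} F. Morel, V. Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES 90 (1999), 45--143.

\bibitem{PSV} I. Panin, A. Stavrova, N. Vavilov, \emph{On Grothendieck-Serre's conjecture concerning principal $G$-bundles over reductive group schemes: I}, Compos. Math. 151 (2015), 535--567.

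\bibitem{Qui} D. Quillen, \emph{Projective modules over polynomial rings}, Invent. Math. 36 (1976), 167--171.

\bibitem{Rag} M. S. Raghunathan, \emph{Principal bundles on affine space and bundles on the projective line}, Math. Ann. 285 (1989), 309--332.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\bibitem{Tot} B. Totaro, \emph{Pseudo-abelian varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 693--721.

\end{thebibliography}

\end{document}
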